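\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{mathrsfs,amssymb,amsmath,amsthm,hyperref}
\allowdisplaybreaks
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inn}{int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A characterization of quantitative Runge approximation]{A geometric characterization of quantitative Runge approximation for arbitrary constant coefficient partial differential operators}
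\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary linear partial differential operator with constant coefficients, we characterize the compact sets near which zero solutions can be approximated by global ones at polynomial cost. The condition is that the set has no holes in the translates of certain subspaces determined by the symbol. For the wave operator in any dimension this means convexity along light rays, and for the Schr\"odinger operator convexity in the space directions. For convex sets we find the best exponent that is valid for all operators. We also characterize geometrically the condition $(\Omega)$ for kernels of surjective operators.\\

\noindent Keywords: Quantitative Runge approximation; Partial differential operators; H\"older stability of unique continuation; Linear topological invariants\\

\noindent MSC 2020: 35A35, 35E20, 35B60, 46A63
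\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Lax \cite{Lax} and Malgrange \cite{Mal} extended Runge's theorem to elliptic operators with constant coefficients: local zero solutions can be approximated by global ones exactly when the smaller set has no holes inside the larger one. For an arbitrary operator, approximation is possible on convex sets \cite{Mal}. On non-convex sets, geometric criteria are known for special classes of operators, see \cite{K21,DK} and the recent articles of Cia\'s and Kalmes \cite{CK1,CK2}.

A quantitative Runge theorem also bounds the size of the approximant in terms of the error $\varepsilon$. Results of this kind are due to Petzsche \cite{Pet} for the Cauchy--Riemann operator, to R\"uland and Salo \cite{RS} for second order elliptic operators, and to Enciso and Peralta-Salas \cite{EP} for the Schr\"odinger operator. The work closest to ours is that of Debrouwere and Kalmes \cite{DK}. Their main theorems give a cost $C\varepsilon^{-s}$, with unspecified $s$, in four situations: for any operator on convex sets, for elliptic operators on sets with continuous boundary, for parabolic operators on cylinders over such sets, and for the wave operator in one spatial variable under hypotheses on auxiliary supersets. They conjecture that in the last case a condition on the compact set itself suffices, and they ask for results in several spatial variables.

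In this article we give a necessary and sufficient condition for polynomial cost that applies to every operator and every compact set.

Throughout, $P\in\C[\xi_1,\ldots,\xi_d]$ has degree $m\geq1$ and principal part $P_m$, and $D=-i\partial$. For $X\subseteq\R^d$ open we put $\E_P(X)=\{f\in C^\infty(X)\,;\,P(D)f=0\}$. We write
$$\|f\|_{K,r}=\sup_{x\in K,|\alpha|\leq r}|\partial^\alpha f(x)|,\qquad \|f\|_K=\|f\|_{K,0},\qquad K_\delta=K+\overline B(0,\delta).$$
Let $\LL(P)$ be the set of all non-zero polynomials of the form
$$Q(\eta)=\lim_{j\to\infty}c_jP(\xi_j+t_j\eta),\qquad c_j\in\C,\quad \xi_j\in\R^d,\quad t_j\to+\infty.$$
Such limits underlie H\"ormander's function $\sigma_P$ \cite{H72}, \cite[Section 11.3]{H2} and its variant in \cite{FK}. For a polynomial $Q$, let $W(Q)$ be the smallest subspace $W\subseteq\R^d$ along which $Q$ acts, that is, with $Q=Q\circ\pi_W$ for the orthogonal projection $\pi_W$. We call the elements of
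$$\W(P)=\{W(Q)\,;\,Q\in\LL(P)\text{ homogeneous and non-constant}\}$$
the \emph{bicharacteristic subspaces} of $P$. A compact set $K\subseteq X$ is called \emph{$P$-saturated in $X$} if $X$ contains no bounded connected component of any of the sets $(x+W)\backslash K$ with $x\in\R^d$ and $W\in\W(P)$.

Our main result is the following. Its assumption on $X$ means that $P(D)$ is surjective on $C^\infty(X)$. This holds for every $P$ if $X$ is convex, and for every $X$ if $P$ is elliptic.

\begin{theorem}\label{main}
Let $X\subseteq\R^d$ be open and $P$-convex for supports, and let $K\subseteq X$ be compact. The following statements are equivalent:
\begin{itemize}
\item[(i)] $K$ is $P$-saturated in $X$.
\item[(ii)] For all $Y\subseteq X$ open, $L\subseteq Y$ compact with $K\subseteq\inn L$, and $M\subseteq X$ compact there are $\delta,s,C>0$ with $K_\delta\subseteq L$ such that
\begin{equation}\label{L2}
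\begin{gathered}
\forall f\in\E_P(Y),\,\varepsilon\in(0,1)\ \exists h\in\E_P(X):\\
\|f-h\|_{L^2(K_\delta)}\leq\varepsilon\|f\|_{L^2(L)}\quad\text{and}\quad\|h\|_{L^2(M)}\leq\frac{C}{\varepsilon^s}\|f\|_{L^2(L)}.
\end{gathered}
\end{equation}
\item[(iii)] For all $Y,L,M$ as in {\rm(ii)} and $r_1,r_2\in\N_0$ there are $\delta,s,C>0$ with $K_\delta\subseteq L$ such that
\begin{gather*}
\forall f\in\E_P(Y),\,\varepsilon\in(0,1)\ \exists h\in\E_P(X):\\
\|f-h\|_{K_\delta,r_1}\leq\varepsilon\|f\|_{L,r_1+1}\quad\text{and}\quad\|h\|_{M,r_2}\leq\frac{C}{\varepsilon^s}\|f\|_{L}.
\end{gather*}
\end{itemize}
If $P(D)$ is hypoelliptic, the $L^2$-norms in {\rm(ii)} may be replaced by sup-norms.
\end{theorem}

Statement (iii) is the estimate of \cite{DK}, here on a neighborhood of $K$. Statement (ii) involves no loss of derivatives. Convex sets are always $P$-saturated, so Theorem \ref{main} contains \cite[Theorem 1.1]{DK}. Next, we make condition (i) explicit for the classical operators.

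\begin{theorem}\label{examples}
In the definition of $P$-saturated sets, $\W(P)$ may be replaced by the following subspaces.
\begin{itemize}
\item[(a)] The single space $\{\theta\in\R^d\,;\,P_m(\theta)=0\}^\perp$, if $P$ is semi-elliptic, or if $P$ acts along a subspace and is elliptic there.
\item[(b)] The spaces $\operatorname{span}\{\re\nabla P_m(\theta),\im\nabla P_m(\theta)\}$ with $\theta\in\R^d\backslash\{0\}$ and $P_m(\theta)=0$, if $P$ is not elliptic and $\nabla P_m(\theta)\neq0$ for all such $\theta$.
\item[(c)] All lines through $0$ in $\{0\}\times\R^n$, if $P(D)=i\partial_t+\Delta_x$ on $\R\times\R^n$.
\item[(d)] The characteristic lines through $0$, if $d=2$ and $P$ is not elliptic.
\end{itemize}
\end{theorem}

Part (a) removes all boundary regularity from \cite[Theorems 1.2 and 1.3]{DK}, as well as the restriction to cylinders. By (b), for the wave operator in any number of spatial variables, \emph{polynomial cost holds if and only if every segment of a light ray that lies in $X$ and has its endpoints in $K$ is contained in $K$}. This settles both problems from \cite{DK} mentioned above. By (c), for the Schr\"odinger operator on $X=\R\times\R^n$ it holds if and only if all time slices of $K$ are convex. For $n\geq2$, qualitative approximation needs much less \cite{K21}.

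For convex sets we determine the exponent. We denote the support function of $K$ by $H_K(\omega)=\max_{x\in K}\omega\cdot x$.

\begin{theorem}\label{convex}
Let $K,L,M\subseteq\R^d$ be non-empty compact convex sets with $K\subseteq\inn L$ and $L\subseteq M$. Let $X=\R^d$, let $Y\supseteq L$ be open, and set
$$s_0=\max_{|\omega|=1}\frac{H_M(\omega)-H_L(\omega)}{H_L(\omega)-H_K(\omega)}.$$
\begin{itemize}
\item[(a)] For every $P$ and every $s>s_0$ there are $\delta,C>0$ such that \eqref{L2} holds.
\item[(b)] Let $d\geq2$ and $\inn K\neq\emptyset$. There is an operator, equal to $\partial_2-\partial_1^2$ in suitable linear coordinates, for which \eqref{L2} fails whenever $0<s<s_0$, even with $\delta=0$.
\end{itemize}
\end{theorem}

Thus $s_0$ is the exact threshold for exponents independent of $P$. We do not determine the best exponent for each individual operator, and for non-convex $K$ our proof gives no explicit value of $s$.

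The method of \cite{DK} requires that the augmented operator $P^+(D)$, where $P^+(\xi_1,\ldots,\xi_{d+1})=P(\xi_1,\ldots,\xi_d)$, be surjective on $\D'(X\times\R)$. This property is closely related to the linear topological invariant $(\Omega)$. We do not assume it, and we obtain a characterization of it. The terminology is recalled in Section \ref{sec:prelim}.

\begin{theorem}\label{omega}
For $X\subseteq\R^d$ open, the following statements are equivalent:
\begin{itemize}
\item[(i)] $X$ is $P$-convex for supports and $\E_P(X)$ satisfies $(\Omega)$.
\item[(ii)] $P^+(D)$ is surjective on $\D'(X\times\R)$.
\item[(iii)] The boundary distance $d_X$ satisfies the minimum principle in $x+W$ for all $x\in\R^d$ and $W\in\W(P)$.
\end{itemize}
\end{theorem}

Geometric criteria for $(\Omega)$ were known for subspace elliptic operators \cite{K19}, for semi-elliptic operators \cite{K19,CK2}, and in the plane \cite{K12}. In \cite{DK3}, statement (i) is characterized by shifted fundamental solutions, and the problem of finding concrete conditions is raised.

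Section \ref{sec:prelim} collects preliminaries and explains the strategy. In Section \ref{sec:bichar} we study bicharacteristic subspaces and prove Theorem \ref{examples}. Section \ref{sec:holder} contains the main step, a H\"older estimate for unique continuation. The remaining theorems are deduced in Section \ref{sec:runge}.

\section{Preliminaries and outline of the proof strategy}\label{sec:prelim}

We use the notation of \cite{H1,H2}. In particular, $\check P(\xi)=P(-\xi)$, and $\D(M)$ is the space of smooth functions with support in $M$. We abbreviate $\|w\|_r=\|w\|_{\R^d,r}$. For a polynomial $p$ of degree at most $m$ we put $p^{(\alpha)}=\partial^\alpha p$ and $\tilde p=(\sum_\alpha|p^{(\alpha)}|^2)^{1/2}$, and we use the norm $|p|=\tilde p(0)$. Taylor's formula gives
\begin{equation}\label{temper}
\tilde p(\xi+\eta)\leq C(1+|\eta|)^m\tilde p(\xi),\qquad\xi,\eta\in\R^d.
\end{equation}
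For $M\subseteq\R^d$ compact, H\"ormander's inequality (\cite{H55}, see also \cite[Sections 10.2 and 10.3]{H2}) states that
\begin{equation}\label{horm}
\|p^{(\alpha)}(D)v\|_{L^2}\leq C\|p(D)v\|_{L^2},\qquad v\in\D(M).
\end{equation}
In both inequalities, $C$ does not depend on $p$.

An open set $X$ is \emph{$P$-convex for supports} if for each compact $K\subseteq X$ there is a compact $K'\subseteq X$ such that $u\in\E'(X)$ and $\supp\check P(D)u\subseteq K$ imply $\supp u\subseteq K'$. \emph{$P$-convexity for singular supports} is defined likewise. The first property is equivalent to surjectivity of $P(D)$ on $C^\infty(X)$, and both together to surjectivity on $\D'(X)$ \cite[Sections 10.6 and 10.7]{H2}. The following consequence is classical.

\begin{lemma}\label{approx}
Let $X$ be $P$-convex for supports and let $M\subseteq X$ be compact. There is an open set $X''\Subset X$ containing $M$ such that every $g\in\E_P(X'')$ can be approximated by elements of $\E_P(X)$ in each seminorm $\|\cdot\|_{M,r}$. If $M$ is convex, any open $X''$ with $M\subseteq X''\subseteq X$ has this approximation property.
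\end{lemma}
\begin{proof}
Let $u$ be a distribution with support in $M$ that annihilates $\E_P(X)$. Since $P(D)$ is a surjection of the Fr\'echet space $C^\infty(X)$, we have $u=\check P(D)v$ with $v\in\E'(X)$. The support of $v$ lies in a compact set $M'\subseteq X$ depending only on $M$. If $M$ is convex, we may take $M'=M$ by the theorem of supports. Hence $u$ annihilates $\E_P(X'')$ whenever $X''\supseteq M\cup M'$, and the Hahn--Banach theorem applies.
\end{proof}

We set $d_X(x)=\dist(x,\R^d\backslash X)$. This function satisfies the \emph{minimum principle} in $x+W$ if $\min_Ad_X=\min_{\partial A}d_X$ for every non-empty compact $A\subseteq X\cap(x+W)$. Here $\partial A$ is the boundary relative to $x+W$. The space $\E_P(X)$ satisfies $(\Omega)$ if for each of its seminorms $\|\cdot\|_{K,r_1}$ there is a seminorm $\|\cdot\|_{L,r}$ such that for each seminorm $\|\cdot\|_{M,r_2}$ there are $s,C>0$ with
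\begin{gather*}
\forall f\in\E_P(X),\,\varepsilon\in(0,1)\ \exists h\in\E_P(X):\\
\|f-h\|_{K,r_1}\leq\varepsilon\|f\|_{L,r}\quad\text{and}\quad\|h\|_{M,r_2}\leq C\varepsilon^{-s}\|f\|_{L,r}.
\end{gather*}
By \cite{BD} and \cite[Theorem 1.2]{DK1} (see also \cite[Section 2]{DK}), $P^+(D)$ is surjective on $\D'(X\times\R)$ if and only if $P(D)$ is surjective on $\D'(X)$ and $\E_P(X)$ satisfies $(\Omega)$. We need this only for statement (ii) of Theorem \ref{omega}.

We now describe the proof of Theorem \ref{main}. As in \cite{RS}, approximation at polynomial cost is dual to H\"older stability of unique continuation, a notion that goes back to John \cite{John}. If stability fails, a sequence of approximate solutions carries a wave packet outside $K$ that is not exponentially small. To such a packet we attach a polynomial $Q\in\LL(P)$, and we consider its order of vanishing at $0$. Ellipticity shows that this order is positive. On the other hand, if $K$ is $P$-saturated, the set where the packet is present must end somewhere along a bicharacteristic subspace. At such a point we find a packet of smaller order, and induction gives a contradiction.

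The tools for this step come from analytic microlocal analysis. They are Gaussian transforms, the passage to a smaller scale as in second microlocalization, and the subharmonicity argument behind Kashiwara's watermelon theorem; see Sj\"ostrand \cite{Sj} and \cite[Sections 8.5 and 9.6]{H1}. We prove everything we use from this theory. For the converse we construct solutions concentrated along bicharacteristic subspaces, following the idea of \cite[Theorem 11.3.1]{H2}.

\section{Bicharacteristic subspaces}\label{sec:bichar}

For a polynomial $Q\neq0$, let $Q_0$ be its non-zero homogeneous part of lowest degree. Note that $P_m\in\LL(P)$ and that $\W(\check P)=\W(P)$.

\begin{lemma}\label{limits}
Let $Q\in\LL(P)$ and $\nu\in\R^d$.
\begin{itemize}
\item[(a)] $Q(\nu+\cdot)$ and $Q_0$ belong to $\LL(P)$.
\item[(b)] In the definition of $Q$ one can achieve that $\log(1+|\xi_j|)=o(t_j)$.
\item[(c)] If $Q$ is homogeneous of degree $k\geq1$ and $\nu\notin W(Q)^\perp$, then $Q$ vanishes at $\nu$ to an order less than $k$.
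\end{itemize}
\end{lemma}
\begin{proof}
(a) The first assertion is clear. Let $q_j=c_jP(\xi_j+t_j\cdot)\to Q$ and $k=\deg Q_0$. Choose $\mu_j\to0$ so slowly that $\mu_jt_j\to\infty$ and $|q_j-Q|=o(\mu_j^k)$. Then $\mu_j^{-k}q_j(\mu_j\cdot)\to Q_0$.

(b) For $R\geq1$, consider the infimum of $|\xi|^2$ over all $(c,\xi,t)$ with $t\geq R$ and $|cP(\xi+t\cdot)-Q|\leq1/R$. This is a finite semi-algebraic function of $R$. Hence it grows at most polynomially \cite[Corollary A.2.6]{H2}.

(c) Otherwise, $Q(\nu+\cdot)$ is homogeneous of degree $k$ and thus equals its principal part $Q$. By homogeneity, $Q$ is then invariant under translation by $\R\nu$. This means that $\nu\in W(Q)^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
If $W'\subseteq W$, the component of $x$ in $(x+W')\backslash K$ is contained in its component in $(x+W)\backslash K$. It therefore suffices to show that the listed spaces belong to $\W(P)$ and that every element of $\W(P)$ contains one of them.

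Let $Q=\lim c_jP(\xi_j+t_j\cdot)$ be homogeneous and non-constant. After passing to a subsequence, there are two cases. In the first case, $\xi_j/t_j$ converges to some $\xi$. Then $Q$ is a multiple of $P_m(\xi+\cdot)$, and hence, being homogeneous, of $P_m$. In the second case, $t_j/|\xi_j|\to0$ and $\xi_j/|\xi_j|\to\theta$. Then $P_m(\theta)=0$, since $Q$ is not constant.

(a) If $P$ acts along $W$ and is elliptic there, we may take $\xi_j\in W$. Only the first case occurs, and $\W(P)=\{W(P_m)\}=\{W\}$.

Now let $P$ be semi-elliptic. Thus $P=\sum a_\alpha\xi^\alpha$ with $\sum_k\alpha_k/m_k\leq1$, and the sum $P^0$ of the terms with equality has no zero in $\R^d\backslash\{0\}$. We have $m=\max_km_k$ and $P_m=P^0\circ\pi_W$, where $W=\operatorname{span}\{e_k\,;\,m_k=m\}$. Put $R_j=t_j+\sum_k|\xi_{j,k}|^{m_k/m}$. Along a subsequence,
$$R_j^{-m}P(\xi_j+t_j\eta)\to P^0(\xi+\tau\pi_W\eta),\qquad\text{where }\tau+\sum_k|\xi_k|^{m_k/m}=1.$$
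The limit is a non-zero constant if $\tau=0$, and has principal part $\tau^mP_m$ otherwise. So $Q$ is a multiple of $P_m$, and $\W(P)=\{W\}$.

(b) In the second case,
$$P(\xi_j+t_j\eta)=P(\xi_j)+t_j|\xi_j|^{m-1}\big(\nabla P_m(\theta)\cdot\eta+o(1)\big),$$
so $Q$ is a multiple of $\nabla P_m(\theta)\cdot\eta$. Conversely, each of these linear forms equals $(P_m(\theta+\cdot))_0$. It therefore belongs to $\LL(P)$ and acts along $W(P_m)$.

(c) Up to sign, $P(\tau,\xi)=\tau+|\xi|^2$. In the rescaled polynomial, the coefficient of $\eta_0$ is $t_j$ and that of $|\eta'|^2$ is $t_j^2$. Hence all limits act along $\{0\}\times\R^n$. For a unit vector $\theta\in\R^n$ we have $j^{-3}P((-j^4,j^2\theta)+j\eta)\to2\theta\cdot\eta'$.

(d) If $P_m(\theta)=0$ with $\theta\in\R^2\backslash\{0\}$, then $(P_m(\theta+\cdot))_0$ is a power of a linear form vanishing at $\theta$. So $\theta^\perp\in\W(P)$. Conversely, it suffices to show that $Q$ does not vanish identically on $\R e_1$ if $P_m(e_1)\neq0$. This is clear in the first case. In the second case, $\theta_2\neq0$. For large $\xi_2$ of the sign of $\theta_2$, write $P=c\prod_k(\xi_1-\lambda_k(\xi_2))$ with Puiseux series $\lambda_k=O(|\xi_2|)$. Each $\lambda_k'$ has a finite limit $a_k$ at infinity. Hence $Q$ is a product of non-zero constants and factors $\eta_1-a_k\eta_2+b_k$.
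\end{proof}

We end this section by constructing solutions that concentrate along a subspace. Complex frequencies will be needed for Theorem \ref{convex}(b).

\begin{lemma}\label{beam}
Let $\xi_j\in\C^d$ and $t_j\to\infty$, and suppose that $q_j=c_jP(\xi_j+t_j\cdot)\to Q\neq0$ with $Q(0)=0$. Put $W=W(Q)$. For large $j$ there are $\psi_j\in C^\infty(\R^d)$ with $\psi_j(0)=1$ and $P(D)(e^{i\xi_j\cdot x}\psi_j)=0$ such that, for all compact $S\subseteq\R^d$ and $r\in\N_0$,
$$\limsup_{j\to\infty}t_j^{-1}\log\|\psi_j\|_{S,r}\leq-\tfrac12\min\{\tfrac12,\dist(S,W)\}^2.$$
\end{lemma}
\begin{proof}
Choose $\theta\in\R^d$ with $Q(\theta)\neq0$, and let $k\geq1$ be the order of the zero of $z\mapsto Q(z\theta)$ at $0$. For $\eta\in W^\perp+iW^\perp$ we have $Q(\eta+z\theta)=Q(z\theta)$. By Rouch\'e's theorem there are $\rho_j\to0$ such that, for large $j$ and all such $\eta$ with $|\eta|<2$, the polynomial $z\mapsto q_j(\eta+z\theta)$ has exactly $k$ zeros $z_1,\ldots,z_k$ in $|z|<\rho_j$ and none on $|z|=\rho_j$. By the residue theorem,
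$$\Sigma_j(x,\eta)=\sum_{l=1}^ke^{it_jz_l\theta\cdot x}$$
is holomorphic in $\eta$. Each of its $x$-derivatives is at most $e^{o(t_j)}$ in modulus, uniformly for bounded $x$. Put
$$\Psi_j(x)=\int_{\eta\in W^\perp,\,|\eta|\leq1}e^{it_j\eta\cdot x-t_j\eta\cdot\eta/2}\,\Sigma_j(x,\eta)\dd\eta,$$
which is read as evaluation at $\eta=0$ if $W=\R^d$. Then $e^{i\xi_j\cdot x}\Psi_j$ is a superposition of exponential solutions. Moreover, $\Psi_j(0)\geq ct_j^{-d/2}$ and $\|\Psi_j\|_{S,r}\leq e^{o(t_j)}$.

Suppose that $\dist(x,W)\geq\delta$ with $0<\delta\leq1/2$, and let $\omega$ be the unit vector in the direction of $x-\pi_Wx$. On each chord of the unit ball parallel to $\omega$, shift the contour by $i\delta\omega$. On the shifted chord, the exponential factor has modulus at most $e^{-t_j\delta^2/2}$. On the two connecting segments, its modulus is at most $e^{-3t_j/8}$. The same applies to the differentiated integrals, so $\psi_j=\Psi_j/\Psi_j(0)$ has the required properties.
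\end{proof}

\section{An auxiliary H\"older type estimate}\label{sec:holder}

In this section $X$ is an arbitrary open set. We put $N=m+d+2$ and $P_\xi=P(\xi+\cdot)/\tilde P(\xi)$ for $\xi\in\R^d$.

\begin{proposition}\label{holder}
Let $K$ be $P$-saturated in $X$, let $U\supseteq K$ be open, and let $M\subseteq X$ be compact. There are $\delta,\vartheta\in(0,1)$ and $C>0$ such that for all $\xi\in\R^d$ and $w\in\D(M)$
$$\sup_{\R^d\backslash U}|w|\leq C\Big(\sup_{\R^d\backslash K_\delta}|P_\xi(D)w|\Big)^{\vartheta}\|w\|_N^{1-\vartheta}.$$
\end{proposition}

The proof needs some preparation. For $t>0$, $\zeta\in\R^d$ and $w\in\D(\R^d)$, define the entire functions
$$\gamma_t(z)=(t/2\pi)^{d/2}e^{-tz\cdot z/2},\qquad G_{t,\zeta}w(z)=\int\gamma_t(z-y)e^{-i\zeta\cdot y}w(y)\dd y.$$
For $x,y\in\R^d$, direct computation and integration by parts give
\begin{gather}
|G_{t,\zeta}w(x+iy)|=e^{t|y|^2/2}|G_{t,\zeta-ty}w(x)|\leq e^{t|y|^2/2}\|w\|_0,\label{G1}\\
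|G_{t,\zeta}w(x)|\leq Ct^{(d+2)/2}(1+|\zeta|)^{-d-2}\|w\|_{d+2}\qquad(t\geq1),\label{G2}\\
\int_{|y|\geq\rho}\gamma_t(y)\dd y\leq2^{d/2}e^{-t\rho^2/4}.\label{G3}
\end{gather}
If $0<\tau<t$ and $1/\kappa=1/\tau-1/t$, evaluating Gaussian integrals yields
\begin{align}
G_{\tau,\zeta}w(z)&=\int\gamma_\kappa(z-x)\,G_{t,\zeta}w(x)\dd x,\label{forward}\\
G_{t,\zeta}w(x)&=\int\gamma_\kappa(y)\,G_{\tau,\zeta}w(x+iy)\dd y.\label{backward}
\end{align}

For the next two lemmas we fix $w_j\in\D(M)$, $p_j=P_{\xi_j}$ and $T_j\to\infty$ with
\begin{equation}\label{setting}
\|w_j\|_N\leq1,\qquad|p_j(D)w_j|\leq e^{-T_j}\quad\text{outside }K_{1/j}.
\end{equation}
A \emph{packet} is a sequence $(x_j,\zeta_j,t_j)$ in $\R^d\times\R^d\times[1,\infty)$, indexed by an infinite subset of $\N$, such that
$$x_j\to x\notin K,\qquad t_j\to\infty,\qquad t_j=o(T_j),\qquad|G_{t_j,\zeta_j}w_j(x_j)|\geq e^{-o(t_j)},$$
and such that the normalized polynomials
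$$q_j=n_j^{-1}p_j(\zeta_j+t_j\cdot),\qquad n_j=|p_j(\zeta_j+t_j\cdot)|,$$
converge. The last requirement can always be met by passing to a subsequence. The limit $Q$ belongs to $\LL(P)$, and we call $\deg Q_0$ the \emph{order} of the packet. We write $g_j=G_{t_j,\zeta_j}w_j$.

\begin{lemma}\label{elliptic}
There is no packet of order $0$.
\end{lemma}
\begin{proof}
Consider a packet with $Q(0)\neq0$. By \eqref{G2}, $\log(1+|\zeta_j|)=o(t_j)$. Hence \eqref{temper} gives $n_j\geq\tilde p_j(\zeta_j)\geq e^{-o(t_j)}$. We have
$$q_j(D/t_j)g_j=n_j^{-1}G_{t_j,\zeta_j}(p_j(D)w_j),$$
and the functions $p_j(D)w_j$ are uniformly bounded. Let $0<5\rho<\dist(x,K)$, and let $B_j$ be the ball of radius $\rho$ about $x_j$ in $\C^d$. For large $j$, the real ball of radius $3\rho$ about $\re z$, $z\in B_j$, does not meet $K_{1/j}$. By \eqref{G1}, \eqref{G3} and \eqref{setting}, for large $j$ we have on $B_j$
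\begin{gather*}
|g_j|\leq e^{t_j\rho^2/2},\\
|q_j(D/t_j)g_j|\leq n_j^{-1}e^{t_j\rho^2/2}\big(e^{-T_j}+Ce^{-9t_j\rho^2/4}\big)\leq e^{-t_j\rho^2}.
\end{gather*}

Write $R_j=1-q_j/q_j(0)=\sum_{\alpha\neq0}r_{j,\alpha}\eta^\alpha$. Choose $\beta>0$, independent of $\rho$, with $\sum_\alpha|r_{j,\alpha}|\beta^{|\alpha|}\leq1/e$ for large $j$. If $\Phi$ is entire, Cauchy's inequalities give
$$|(D/t_j)^\alpha\Phi(x_j)|\leq\beta^{|\alpha|}\sup_{B_j}|\Phi|\qquad\text{for }|\alpha|\leq\beta\rho t_j/\sqrt d.$$
With $c=\beta/(m\sqrt d)$, it follows that
$$|R_j(D/t_j)^l\Phi(x_j)|\leq e^{-l}\sup_{B_j}|\Phi|\qquad\text{for }0\leq l\leq c\rho t_j.$$
Now apply the identity $1=R_j^l+(1+R_j+\dots+R_j^{l-1})q_j/q_j(0)$, with $l=\lfloor c\rho t_j\rfloor$, to $g_j$. We obtain
$$|g_j(x_j)|\leq e^{1-c\rho t_j+t_j\rho^2/2}+Ce^{-t_j\rho^2}.$$
For $\rho<c$ this contradicts the definition of a packet.
\end{proof}

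\begin{lemma}\label{descent}
Let $K$ be $P$-saturated in $X$. If there is a packet of order $k\geq1$, then there is a packet of order less than $k$.
\end{lemma}
\begin{proof}
Let $(x_j,\zeta_j,t_j)$ have order $k$. By Lemma \ref{limits}(a), $W=W(Q_0)$ belongs to $\W(P)$. Let $F$ be the set of all $a\in\R^d$ for which, along some subsequence, there are real $a_j\to a$ with $|g_j(a_j)|\geq e^{-o(t_j)}$. Then $x\in F$, and a diagonal argument shows that $F$ is closed. By \eqref{G3},
$$|g_j(a)|\leq2^{d/2}e^{-t_j\dist(a,M)^2/4}.$$
Hence $F\subseteq M$. By compactness, for each $\delta>0$ there is $c>0$ such that
\begin{equation}\label{offF}
|g_j|\leq e^{-ct_j}\quad\text{on }\R^d\backslash F_\delta\text{ for large }j.
\end{equation}

\textsc{Step 1:} \emph{There are $a\in F\backslash K$, a unit vector $\nu\notin W^\perp$ and $\rho>0$ such that}
\begin{equation}\label{normal}
\dist(a+\sigma\nu,F)=\sigma,\qquad0\leq\sigma\leq\rho.
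\end{equation}

Let $Z$ be the component of $x$ in $(x+W)\backslash K$. Since $K$ is $P$-saturated and $F$ is a compact subset of $X$, we have $Z\not\subseteq F$. So $Z\cap F$ is not open in $Z$, and there are $a_0\in Z\cap F$ and $b\in Z\backslash F$ with $2|a_0-b|<\dist(a_0,K)$. Choose $A>1$ with $A\dist(b,F)^2>|a_0-b|^2$. Let $a$ be a point of $F$ that minimizes
$$\phi(y)=|\pi_W(y-b)|^2+A|\pi_{W^\perp}(y-b)|^2.$$
Then $|a-b|^2\leq\phi(a)\leq\phi(a_0)=|a_0-b|^2$. This shows that $a\notin K$ and, by the choice of $A$, that $\pi_W(a-b)\neq0$. The open ellipsoid $\{\phi<\phi(a)\}$ does not meet $F$, and it contains a ball tangent to its boundary at $a$. Its inner unit normal $\nu$ at $a$ is therefore as required.

\textsc{Step 2:} \emph{Passage to a smaller scale.}

We pass to a subsequence along which $a_j\to a$ and $|g_j(a_j)|=e^{-\sigma_j}$ with $0\leq\sigma_j=o(t_j)$. Choose $\mu_j\to0$ so slowly that
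$$\mu_j^4t_j\geq1+\sigma_j,\qquad|q_j-Q|=o(\mu_j^k).$$
For large $j$ put
$$\tau_j=\mu_jt_j,\qquad\kappa_j=\frac{\tau_j}{1-\mu_j},\qquad f_j=G_{\tau_j,\zeta_j}w_j.$$
Since $\kappa_j-\tau_j=\mu_j\kappa_j$, formulas \eqref{backward} and \eqref{G1} give
$$e^{-\sigma_j}\leq\mu_j^{-d/2}\int|G_{\tau_j,\zeta_j-\tau_jy}w_j(a_j)|\,\gamma_{\mu_j\kappa_j}(y)\dd y.$$
By \eqref{G3}, the region $|y|^2\geq\mu_j$ contributes at most $(2/\mu_j)^{d/2}e^{-(1+\sigma_j)/(4\mu_j)}$ to the right-hand side. For large $j$ this is less than $e^{-\sigma_j}/2$. As $\tau_j\geq\mu_j^{-3}(1+\sigma_j)$, we find $y_j\to0$ with
\begin{equation}\label{lower}
|f_j(a_j+iy_j)|\geq\tfrac12\mu_j^{d/2}e^{-\sigma_j}\geq e^{-o(\tau_j)}.
\end{equation}
On the other hand, \eqref{forward} and \eqref{offF} give, for large $j$,
$$|f_j(z)|\leq e^{\kappa_j|\im z|^2/2}\Big(e^{-ct_j}+\int_{F_\delta}\gamma_{\kappa_j}(\re z-y)\dd y\Big).$$
Here $t_j/\tau_j\to\infty$, $\kappa_j/\tau_j\to1$, and $\delta>0$ is arbitrary. Hence, whenever $z_j\to z$ in $\C^d$,
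\begin{equation}\label{upper}
\limsup_j\tau_j^{-1}\log|f_j(z_j)|\leq\tfrac12\big(|\im z|^2-\dist(\re z,F)^2\big).
\end{equation}

\textsc{Step 3:} \emph{A subharmonic function.}

The functions
$$u_j(\lambda)=\tau_j^{-1}\log|f_j(a_j+iy_j+\lambda\nu)|+\tfrac12\re(\lambda^2),\qquad\lambda\in\C,$$
are subharmonic, and by \eqref{G1} they are locally uniformly bounded above. Let $u$ be the decreasing limit, as $n\to\infty$, of the upper semicontinuous regularizations of $\sup_{j\geq n}u_j$. Then $u$ is subharmonic, and $u(\lambda)$ is the largest limit of $u_j(\lambda_j)$ along subsequences with $\lambda_j\to\lambda$. By \eqref{lower}, \eqref{upper} and \eqref{normal},
$$u(0)\geq0,\qquad u(\lambda)\leq\tfrac12(\re\lambda)^2\ \text{ on }\C,\qquad u(\lambda)\leq0\ \text{ for }0\leq\re\lambda\leq\rho.$$

We claim that $u(-i)=0$. Otherwise, by upper semicontinuity, $u$ is negative at some point of the strip $0<\re\lambda<\rho$. By the maximum principle it is then negative in the whole strip. Comparison on the annulus $\rho/4\leq|\lambda-\rho/2|\leq\rho/2$ gives
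$$u(\lambda)\leq c\log\big(|2\lambda-\rho|/\rho\big)$$
there, for some $c>0$. Thus $u(\lambda)\leq-c'|\lambda|$ for small $\lambda$ with $|\arg\lambda|\leq\pi/4$, where $c'>0$. The mean of $u$ over a small circle $|\lambda|=r$ is therefore at most $r^2/2-c'r/4<0$. This contradicts $u(0)\geq0$.

\textsc{Step 4:} \emph{The new packet.}

By Step 3, along a subsequence there are $\lambda_j\to-i$ with $u_j(\lambda_j)\to0$. Write $a_j+iy_j+\lambda_j\nu=x_j'-i\nu_j$ with real $x_j'\to a$ and $\nu_j\to\nu$. Then $\tau_j^{-1}\log|f_j(x_j'-i\nu_j)|\to1/2$, so \eqref{G1} yields
$$|G_{\tau_j,\zeta_j+\tau_j\nu_j}w_j(x_j')|\geq e^{-o(\tau_j)}.$$
Moreover, $a\notin K$, $\tau_j\to\infty$, $\tau_j=o(T_j)$, and
$$n_j^{-1}\mu_j^{-k}\,p_j(\zeta_j+\tau_j\nu_j+\tau_j\eta)=\mu_j^{-k}q_j(\mu_j(\nu_j+\eta))\to Q_0(\nu+\eta).$$
So $(x_j',\zeta_j+\tau_j\nu_j,\tau_j)$ is a packet. Since $\nu\notin W^\perp$, its order is less than $k$ by Lemma \ref{limits}(c).
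\end{proof}

\begin{proof}[Proof of Proposition \ref{holder}]
Suppose that for each $j\geq2$ the inequality fails with $\delta=\vartheta=1/j$ and $C=e$. Then there are $\xi_j\in\R^d$, $w_j\in\D(M)$ and $x_j\in M\backslash U$ with $|w_j(x_j)|=e^{-\sigma_j}$, $\sigma_j\geq0$, such that \eqref{setting} holds with $T_j=j(1+\sigma_j)$. Put $t_j=\sqrt j\,(1+\sigma_j)$. Let $S_j$ be the maximum of $|G_{t_j,\zeta}w_j(x_j)|$ over $\zeta$, attained at $\zeta_j$. By Fourier inversion,
$$e^{-\sigma_j}\leq(2\pi t_j)^{-d/2}\int|G_{t_j,\zeta}w_j(x_j)|\dd\zeta\leq Ct_j^{1/2}S_j^{1/(d+2)}.$$
In the last step we bounded the integrand by $S_j^{1/(d+2)}$ times the power $(d+1)/(d+2)$ of the bound \eqref{G2}. Hence $S_j\geq e^{-o(t_j)}$, and a subsequence of $(x_j,\zeta_j,t_j)$ is a packet. A packet of minimal order now contradicts Lemma \ref{elliptic} or Lemma \ref{descent}.
\end{proof}

The uniformity in $\xi$ allows us to remove the loss of derivatives. For $\phi\in\D(\R^d)$ and $v\in\E'(\R^d)$ we write $v_\xi=(e^{-i\xi\cdot x}v)*\phi$. Thus $v_\xi(x)$ is the Fourier transform of $\phi(x-\cdot)v$ at $\xi$, and $(P(D)v)_\xi=P(\xi+D)v_\xi$.

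\begin{corollary}\label{holderL2}
Let $K,U,M$ be as in Proposition \ref{holder}. There are $\delta,\vartheta\in(0,1)$ and $C>0$ such that for all $v\in\D(M)$
$$\sum_\alpha\|P^{(\alpha)}(D)v\|_{L^2(\R^d\backslash U)}\leq C\|P(D)v\|_{L^2(\R^d\backslash K_\delta)}^\vartheta\|P(D)v\|_{L^2}^{1-\vartheta}.$$
\end{corollary}
\begin{proof}
Choose an open set $V\supseteq K$ and $\delta_0>0$ with $V_{\delta_0}\subseteq U$ and $M_{\delta_0}\subseteq X$. Proposition \ref{holder} for $V$ and $M_{\delta_0}$ provides constants $\delta_1$ and $\vartheta$. Let $\delta=\min\{\delta_0,\delta_1/3\}$, and take $\phi\in\D(B(0,\delta))$ with $\|\phi\|_{L^2}=1$. For $u\in\D(\R^d)$, Plancherel's theorem gives
\begin{equation}\label{planch}
\int|\partial^\beta u_\xi(x)|^2\dd\xi=(2\pi)^d\big(|u|^2*|\partial^\beta\phi|^2\big)(x).
\end{equation}
Put
$$a(\xi)=\|(P(D)v)_\xi\|_{\R^d\backslash K_{\delta_1},m},\qquad b(\xi)=\tilde P(\xi)\|v_\xi\|_{N+m}.$$
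We apply Proposition \ref{holder} to $\partial^\beta v_\xi$ for $|\beta|\leq m$. Outside $V$ this gives
$$|(P^{(\alpha)}(D)v)_\xi|\leq C\tilde P(\xi)\max_{|\beta|\leq m}|\partial^\beta v_\xi|\leq Ca(\xi)^\vartheta b(\xi)^{1-\vartheta}.$$
We square, integrate over $(M_{\delta_0}\backslash V)\times\R^d$, and use \eqref{planch} and H\"older's inequality. It follows that
$$\|P^{(\alpha)}(D)v\|_{L^2(\R^d\backslash U)}\leq C\|a\|_{L^2}^\vartheta\|b\|_{L^2}^{1-\vartheta}.$$
Sobolev's inequality on balls of radius $\delta$, together with \eqref{planch}, shows that $\|a\|_{L^2}\leq C\|P(D)v\|_{L^2(\R^d\backslash K_\delta)}$. Finally, by Sobolev's inequality, \eqref{temper} and \eqref{horm},
\begin{align*}
\|b\|_{L^2}^2&\leq C\iint\tilde P(\xi)^2|\hat v(\xi+\eta)\hat\phi(\eta)|^2(1+|\eta|)^{2(N+m+d)}\dd\eta\dd\xi\\
&\leq C\|\tilde P\hat v\|_{L^2}^2\leq C\|P(D)v\|^2_{L^2}.\qedhere
\end{align*}
\end{proof}

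\section{Quantitative Runge type approximation theorems}\label{sec:runge}

Constant factors in front of $\varepsilon$ can be removed by rescaling $\varepsilon$, and we do so without comment. If $f$ vanishes on $L$, we always take $h=0$. We begin with the duality argument that produces approximants.

\begin{lemma}\label{dual}
Let $X'$ be open and bounded, and let $K'\subseteq L\subseteq X'$ be compact. Let $\chi\in\D(\inn L)$ be equal to $1$ on $K'$, and put $S=\supp\nabla\chi$. Suppose that for all $v\in\D(X')$ and $\varepsilon\in(0,1)$
\begin{equation}\label{dualest}
\sum_\alpha\|\check P^{(\alpha)}(D)v\|_{L^2(S)}\leq C\big(\varepsilon\|\check P(D)v\|_{L^2}+\varepsilon^{-s}\|\check P(D)v\|_{L^2(X'\backslash K')}\big).
\end{equation}
Then there is $C'>0$ such that, for every smooth zero solution $f$ near $L$ and every $\varepsilon\in(0,1)$, there is $g\in L^2(X')$ with $P(D)g=0$ in $X'$ and
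$$\|f-g\|_{L^2(K')}\leq\varepsilon\|f\|_{L^2(L)},\qquad\|g\|_{L^2(X')}\leq C'\varepsilon^{-s}\|f\|_{L^2(L)}.$$
\end{lemma}
\begin{proof}
We have $\int f\check P(D)(\chi v)\dd x=0$. By Leibniz' formula, $|\int\chi f\check P(D)v\dd x|$ is thus at most a constant times $\|f\|_{L^2(L)}$ times the left-hand side of \eqref{dualest}. The Hahn--Banach theorem in $L^2(X')\oplus L^2(X'\backslash K')$ provides $u_1,u_2\in L^2(X')$ with $u_2=0$ on $K'$,
$$\|u_1\|_{L^2}\leq C\varepsilon\|f\|_{L^2(L)},\qquad\|u_2\|_{L^2}\leq C\varepsilon^{-s}\|f\|_{L^2(L)},$$
and $\int(\chi f-u_1-u_2)\check P(D)v\dd x=0$ for all $v\in\D(X')$. Take $g=\chi f-u_1-u_2$.
\end{proof}

For the converse we consider a weaker property. Let $Y\subseteq X$ be open, let $K'\subseteq L\subseteq Y$ and $M\subseteq X$ be compact, and let $r\in\N_0$ and $s,C>0$. The property is
\begin{equation}\label{weak}
\begin{gathered}
\forall f\in\E_P(Y),\,\varepsilon\in(0,1)\ \exists h\in\E_P(X):\\
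\|f-h\|_{L^1(K')}\leq C\varepsilon\|f\|_{L,r}\quad\text{and}\quad\|h\|_{L^1(M)}\leq C\varepsilon^{-s}\|f\|_{L,r}.
\end{gathered}
\end{equation}
As in \cite{DK3}, we test it on regularized fundamental solutions.

\begin{lemma}\label{test}
Assume \eqref{weak}, and let $B$ be a closed ball with center $x_0$ and $B\cap Y=\emptyset$. There are $r'\in\N$ and $C'>0$ such that for all $v\in\D(M)$ with $v(x_0)=1$ and all $\varepsilon\in(0,1)$
$$1\leq C'\|v\|_{B,r'}^{d+1}\big(\varepsilon\|\check P(D)v\|_M+\varepsilon^{-s}\|\check P(D)v\|_{M\backslash K'}\big).$$
\end{lemma}
\begin{proof}
Fix a fundamental solution $E$ of $P(D)$, and a non-negative $\varphi\in\D(B)$ equal to $1$ near $x_0$. The function $f=E*(\varphi\bar v)$ is smooth on $\R^d$ and is a zero solution in $Y$. For some $r'\geq1$ it satisfies $\|f\|_{L\cup M,r}\leq C\|v\|_{B,r'}$. With $h$ as in \eqref{weak},
$$\int\varphi|v|^2\dd x=\int(f-h)\check P(D)v\dd x.$$
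The left-hand side is at least $c\|v\|_{B,1}^{-d}$, because $|v|\geq1/2$ on a ball about $x_0$ of radius comparable to $1/\|v\|_{B,1}$. To bound the right-hand side, split the integral into the parts over $K'$ and $M\backslash K'$.
\end{proof}

\begin{proposition}\label{obstruction}
Let $W\in\W(P)$ and $x_0\notin\overline Y$. Let $A\subseteq(x_0+W)\cap\inn M$ be a compact set containing $x_0$ whose boundary relative to $x_0+W$ lies in $\inn K'$. Then \eqref{weak} fails for all $r,s,C$.
\end{proposition}
\begin{proof}
We may assume that $x_0=0$. The compact set $A\backslash\inn K'$ contains $0$ and lies in the relative interior $A^\circ$ of $A$. Choose $\chi\in\D(M)$ equal to $1$ near this set, with $\supp\chi\cap W\subseteq A^\circ$. Then $\supp\nabla\chi\backslash\inn K'$ is a compact set disjoint from $W$.

Since $W\in\W(\check P)$, we can apply Lemma \ref{beam} to $\check P$. By Lemma \ref{limits}(b), we may do so with real $\xi_j$ satisfying $\log(1+|\xi_j|)=o(t_j)$. For $v_j=\chi e^{i\xi_j\cdot x}\psi_j$, the function $\check P(D)v_j$ is supported in $\supp\nabla\chi$. Hence, for some $c>0$, every $r'$ and large $j$,
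$$v_j(0)=1,\qquad\|v_j\|_{r'}\leq e^{o(t_j)},\qquad\|\check P(D)v_j\|_{M\backslash K'}\leq e^{-ct_j}.$$
If \eqref{weak} held, Lemma \ref{test} with $\varepsilon=e^{-ct_j/(1+s)}$ would give $1\leq e^{o(t_j)-ct_j/(1+s)}$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (i). We may suppose that $L\subseteq M$. Take $X''$ for $M$ as in Lemma \ref{approx}, and let $X'$ be open with $X''\Subset X'\Subset X$. By that lemma it is enough to find approximants in $\E_P(X'')$.

Let $\chi\in\D(\inn L)$ be equal to $1$ on an open set $U\supseteq K$. We apply Corollary \ref{holderL2} to $\check P$, $U$ and $\overline{X'}$. The resulting estimate remains true if $\delta$ is decreased, so we may assume that $K_\delta\subseteq U$. By Young's inequality, \eqref{dualest} holds with $K'=K_\delta$ and $s=(1-\vartheta)/\vartheta$. Let $g^\varepsilon$ be the solution given by Lemma \ref{dual}, and let $(\varphi_\rho)$ be a standard mollifier. There is $\rho_0\in(0,\delta/2)$ such that $g^\varepsilon*\varphi_\rho\in\E_P(X'')$ for $\rho<\rho_0$. As $\rho\to0$, these functions tend to $g^\varepsilon$ in $L^2(M)$. This proves (ii).

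For (iii) we regularize as in \cite{DK1,DK}. For $\rho<\rho_0$ we have
\begin{align*}
\|f-f*\varphi_\rho\|_{K_{\delta/2},r_1}&\leq C\rho\|f\|_{L,r_1+1},\\
\|(f-g^\varepsilon)*\varphi_\rho\|_{K_{\delta/2},r_1}&\leq C\rho^{-r_1-d}\varepsilon\|f\|_L,\\
\|g^\varepsilon*\varphi_\rho\|_{M,r_2}&\leq C\rho^{-r_2-d}\varepsilon^{-s}\|f\|_L.
\end{align*}
The choice $\varepsilon=\rho^{r_1+d+1}$ gives (iii), with $\rho$ in the role of the error.

If $P(D)$ is hypoelliptic, the sup-norm of a zero solution on a compact set is bounded by a constant times its $L^2$-norm on any fixed compact neighborhood. So (ii), applied with a larger $M$, implies its sup-norm version.

Conversely, each of these approximation statements implies \eqref{weak} with $K'=K_\delta$. Suppose that $X$ contains a bounded component $Z$ of $(x_0+W)\backslash K$, where $W\in\W(P)$ and $x_0\in Z$. Then $A=\overline Z$ is a compact subset of $X$ whose relative boundary lies in $K$. Let $M\subseteq X$ be a compact neighborhood of $A$, and let $Y$ be $X$ with a small closed ball about $x_0$ removed. For any compact neighborhood $L\subseteq Y$ of $K$, Proposition \ref{obstruction} gives a contradiction.
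\end{proof}

\begin{remark}
(a) The proof shows that, if (i) fails, no finite loss of derivatives restores polynomial cost.

(b) The equivalence would be false with $K$ in place of $K_\delta$. For the wave operator on $\R^d$ and a set $K$ consisting of two points on a light ray, (i) fails, but any $f$ can be interpolated on $K$ by an affine function.

(c) The assumption on $X$ cannot be dropped. Let $P(D)=\partial_1$, $X=\R^2\backslash(\{0\}\times(-\infty,0])$ and $K=\{(\pm1,0)\}$. Then (i) holds, but $h(1,0)=h(-1,0)$ for all $h\in\E_P(X)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{convex}]
(a) Choose $\delta>0$ so small that for all $|\omega|=1$
$$a(\omega):=H_L(\omega)-H_K(\omega)-2\delta>0,\qquad H_M(\omega)-H_L(\omega)+2\delta\leq s\,a(\omega).$$
Put $X'=M+B(0,\delta)$ and $\Pi_\omega=\{x\,;\,\omega\cdot x>H_L(\omega)-\delta\}$. The complement of $\bigcup_\omega\Pi_\omega$ is a compact subset of $\inn L$ that contains $K_\delta$. Let $\chi\in\D(\inn L)$ be equal to $1$ near this set. Then finitely many of the $\Pi_\omega$ cover $\supp\nabla\chi$.

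For $v\in\D(X')$ and $\tau>0$, apply \eqref{horm} to $p=\check P(\cdot+i\tau\omega)$ and $e^{\tau\omega\cdot x}v$. With $C$ independent of $\tau$, this gives
$$\|\check P^{(\alpha)}(D)v\|_{L^2(\Pi_\omega)}\leq C\big(e^{-\tau a(\omega)}\|\check P(D)v\|_{L^2}+e^{\tau sa(\omega)}\|\check P(D)v\|_{L^2(X'\backslash K_\delta)}\big).$$
Taking $e^{-\tau a(\omega)}=\varepsilon$, we obtain \eqref{dualest} with $K'=K_\delta$. We conclude by Lemma \ref{dual}, regularization, and the convex case of Lemma \ref{approx}.

(b) Let $\omega$ realize the maximum $s_0$. Choose $y\in K$ and $z\in M$ with $\omega\cdot y=H_K(\omega)$ and $\omega\cdot z=H_M(\omega)$. Then $y+b(z-y)\notin L$ for $b>1/(1+s_0)$. Take linear coordinates in which $z-y=e_1$, and let $P(\xi)=\xi_1^2+i\xi_2$.

Suppose that \eqref{L2} holds with $\delta=0$ and some $s\in(0,s_0)$. By Lemma \ref{approx}, \eqref{weak} then holds with $K'=K$ for every open neighborhood $Y$ of $L$. Fix $b$ with $1/(1+s_0)<b<1/(1+s)$. We contract $y$ and $z$ slightly towards an interior point of $K$ and then translate. In this way we may assume that, for some $\ell\in(0,1)$,
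$$y=-b\ell e_1\in\inn K,\qquad z=(1-b)\ell e_1\in\inn M,\qquad0\notin L.$$
Let $\rho>0$ be so small that the closed balls $B_y,B_z,B_0$ of radius $\rho$ about $y,z,0$ lie in $K$, $M$ and $\R^d\backslash L$, respectively. Choose $\chi\in\D(M)$ equal to $1$ near the segment $[y,z]$, such that $\supp\nabla\chi$ meets $\R e_1$ only in $\inn B_y\cup\inn B_z$.

Put $\xi_j=((1+i)j,2j^2,0,\ldots,0)$ and $t_j=Aj$ with $A>0$. Then $|e^{i\xi_j\cdot x}|=e^{-jx_1}$ and
$$j^{-2}\check P(\xi_j+t_j\eta)\to A\eta_1(2+2i+A\eta_1).$$
So Lemma \ref{beam} applies to $\check P$ with $W=\R e_1$. Let $v_j=\chi e^{i\xi_j\cdot x}\psi_j$. If $A$ is fixed large enough, then $|\check P(D)v_j|\leq e^{-j}$ outside $B_y\cup B_z$ for large $j$. Therefore
\begin{gather*}
\|v_j\|_{B_0,r'}\leq e^{j\rho+o(j)},\qquad\|\check P(D)v_j\|_M\leq e^{j(b\ell+\rho)+o(j)},\\
\|\check P(D)v_j\|_{M\backslash K}\leq e^{-j((1-b)\ell-\rho)+o(j)}.
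\end{gather*}
Lemma \ref{test}, with $Y=\R^d\backslash B_0$ and $\varepsilon=e^{-j\ell/(1+s)}$, now gives
$$0\leq(d+2)\rho+\ell\Big(b-\frac1{1+s}\Big).$$
This is false for small $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{omega}]
The result quoted in Section \ref{sec:prelim} shows that (ii) implies (i).

Assume (iii). Every compact subset of $X$ lies in a set
$$K=\{x\in X\,;\,d_X(x)\geq1/n,\ |x|\leq n\}.$$
This set is $P$-saturated in $X$. Indeed, let $Z\subseteq X$ be a bounded component of $(x+W)\backslash K$. The relative boundary of $\overline Z$ lies in $K$, so (iii) and the convexity of balls would give $Z\subseteq K$.

Now let $u\in\E'(X)$ be such that $\check P(D)u$ vanishes (respectively, is smooth) outside $K$, and let $x\notin K$. We use Proposition \ref{holder} for $\check P$, with $U=\R^d\backslash\{x\}$ and a compact neighborhood $M\subseteq X$ of $\supp u$. We apply it to $w=u_\xi$, where $\phi(0)\neq0$ and $\phi$ has sufficiently small support. The norms $\|u_\xi\|_N$ grow at most polynomially in $\xi$. Outside $K_\delta$, the function $\check P(\xi+D)u_\xi$ vanishes (respectively, is uniformly rapidly decreasing in $\xi$). Hence the same is true of $u_\xi(x)$, and so $u$ vanishes (respectively, is smooth) near $x$. Thus $X$ is $P$-convex for supports and for singular supports. Theorem \ref{main}(iii) with $Y=X$ gives $(\Omega)$, and (ii) follows from the result quoted in Section \ref{sec:prelim}.

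Finally, assume that (i) holds and (iii) fails. Then there are $W\in\W(P)$, a compact set $A\subseteq X\cap(x+W)$ and $z\in A$ with
$$d_X(z)=\min_Ad_X<\min_{\partial A}d_X.$$
Choose $y\notin X$ with $|y-z|=d_X(z)$. The translates $A^t=A+t(y-z)$, $0\leq t<1$, lie in $X$. Their relative boundaries all lie in the interior of a single compact set $K'\subseteq X$.

Take $L\supseteq K'$ and $r$ as in $(\Omega)$ for the seminorm $\|\cdot\|_{K'}$. Let $Y\Subset X$ be associated with $L$ by Lemma \ref{approx}. Approximating $f\in\E_P(Y)$ in $\|\cdot\|_{L,r}$ by global solutions, we see that for every compact $M\subseteq X$ property \eqref{weak} holds with some $s,C$. But for $t$ close to $1$, the point $z+t(y-z)\in A^t$ lies outside $\overline Y$. This contradicts Proposition \ref{obstruction}.
\end{proof}

\end{document}
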